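\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\B{\N^{\N}}
\def\C{\mathcal{C}}
\def\KO{\mathcal{O}}
\def\Su{\mathsf{S}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\res{{\upharpoonright}}

\begin{document}
\title[Why the $\Omega$-clusters are robust]{Why the $\Omega$-clusters are robust:\\ dichotomies for functionals of type three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders have shown that dozens of operations from real analysis are equivalent, in the sense of Kleene's S1-S9, to one of the partial functionals $\Omega_1$, $\Omega$, and $\Omega_C$. We prove that this clustering is forced. Relative to a real, \emph{every} Borel operation on the regulated functions, or on the functions of bounded variation, is either computable in Kleene's $\exists^2$ or equivalent to $\Omega$. The same holds with $\Omega_1$ when the total variation is part of the input. A Borel operation on the upper semi-continuous functions is either equivalent to $\Omega_C$ or unable to compute $\Omega_1$. As all members of the clusters are Borel, this determines the clusters on these domains, up to a real parameter. The proofs rest on a type three version of Grilliot's trick and an effective sunflower theorem. We also treat multi-valued operations, and confirm the conjecture that K\"onig realisers lie strictly between $\Omega_1$ and $\Omega$.
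\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{intro}
Suppose that we may evaluate a function of bounded variation wherever we like. How hard is it to find its supremum, its variation, the length of its graph, or its points of discontinuity? Normann and Sanders study such questions in Kleene's higher-order computability theory (\cite{NSbetwixt,NSbasic}) and keep finding the same answer. Given Kleene's quantifier $\exists^2$, each task is exactly as hard as the functional $\Omega$, which decides whether a set with at most one element is empty. They call the resulting equivalence class the \emph{$\Omega$-cluster}. When the total variation is supplied with the input, a second cluster forms around $\Omega_1$, which finds the element of a singleton. Operations on semi-continuous functions yield a third cluster around $\Omega_C$, which decides whether a closed set is empty (\cite{NSopen}).

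\smallskip

These equivalences were proved one operation at a time, and they leave open \emph{why} so little else turns up. This question is a computational counterpart of Montalb\'an's problem of explaining the robust systems of Reverse Mathematics (\cite{Mon}; see also \cite{NSbig}). We answer it by means of dichotomy theorems. Roughly, an operation is \emph{Borel} if its value is a Borel function of a code for its input; every member of the three clusters has this property (Lemma \ref{closure}). Allowing a real parameter in computations, we prove the following.
\begin{itemize}
\item A Borel operation on the regulated functions, or on the functions of bounded variation, is either computable in $\exists^2$ or equivalent to $\Omega$. The second case occurs exactly when it is not countably based (Theorem \ref{first}).
\item A Borel operation on functions of bounded variation with given total variation is either computable in $\exists^2$ or equivalent to $\Omega_1$ (Theorem \ref{second}).
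\item A Borel operation on the upper semi-continuous functions, or on the closed sets, is equivalent to $\Omega_C$ as soon as it computes $\Omega_1$ (Theorem \ref{third}).
\end{itemize}
For effectively Borel operations, the only parameter needed in the first two items is Kleene's $\KO$, and it is only used to compute $\Omega$ or $\Omega_1$. Neither the parameter nor the Borel hypothesis can be dropped from the first item (Remark \ref{sharp}).

\smallskip

Two general results lie behind these theorems. The first says that a Borel functional, \emph{on any domain}, computes $\Omega$ if and only if it is discontinuous in a suitable sense; there is a similar criterion for $\Omega_1$ (Theorem \ref{grilliot}). The second concerns analytic classes of functions with countable support, a setting which covers the regulated functions. Among the Borel functionals on such classes, $\Omega_1$ is the \emph{least} non-trivial one and $\Omega$ is the \emph{least} one that is not countably based (Theorem \ref{tri}). The same methods give a dichotomy for multi-valued operations (Theorem \ref{multi}). They also confirm the conjecture in \cite[\S4.4]{NSbasic} that K\"onig realisers are strictly intermediate between $\Omega_1$ and $\Omega$ (Theorem \ref{konig}).

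\smallskip

As to earlier work, our model is Grilliot's theorem that a functional of type two computes $\exists^2$ exactly when it is effectively discontinuous (\cite{Gri}). The closest result at type three is due to Hartley: under the continuum hypothesis, a total functional that is not countably based computes $\exists^3$ relative to some oracle of type two (see \cite{Har83,Har85,LN}). Such oracles are too strong for our purposes, since $\Omega$ and a well-ordering of the reals already compute $\exists^3$ (\cite{NSbetwixt}). Our sunflower theorem uses the Gandy--Harrington method in the style of \cite{HKL}. Finite analogues of some of our arguments are the relations between block sensitivity, certificates, and decision trees for Boolean functions (\cite{Nis}).

\smallskip

Finally, Section \ref{prelim} contains the background, Sections \ref{sgril} and \ref{stri} the two general results, and Section \ref{sclus} their consequences for the clusters.

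\section{Preliminaries}\label{prelim}
We fix the model of computation (Section \ref{kleene}), recall some higher-order notions (Section \ref{notions}) and some descriptive set theory (Section \ref{dst}), and define the Borel functionals (Section \ref{borel}). The metatheory is $\ZFC$.

\subsection{Kleene computations with a partial oracle}\label{kleene}
Elements of $\B$ are called \emph{reals} and total maps $\B\to\N$ are called \emph{objects}. A \emph{functional} is a partial map from objects to $\N$. `Computable' refers to the schemes S1-S9 (\cite{Kle,LN}), where a partial functional may only be applied to objects in its domain (see \cite{NSopen}). To compute a functional means to compute an extension of it.

\smallskip

First of all, we use the following codings. Sets are identified with their characteristic functions. A tuple of objects, reals, and numbers is coded by one object, the reals and numbers being stored at fixed recursive points. An operation that outputs reals or functions is viewed as a functional with further arguments. Given $\exists^2$, every element of $\R$ has a canonical name in $\B$. We identify $f:[0,1]\to\R$ with the object that maps (the name of) $x$ and $k\in\N$ to the $k$-th digit of the name of $f(x)$, and is $0$ elsewhere.

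\begin{nota}[Reductions]
We write $\Psi\leq_z\Phi$ if $\Psi$ is computable in $\Phi$, $\exists^2$, and the real $z$, and $\Psi\leq_0\Phi$ if no real is needed. We write $\Psi\leq\Phi$ if $\Psi\leq_z\Phi$ for some $z$, and $\Psi\equiv\Phi$ if $\Psi\leq\Phi\leq\Psi$.
\end{nota}
These relations are transitive. The clusters of \cite{NSbasic,NSopen} are equivalence classes for $\leq_0$.

\smallskip

Secondly, fix a functional $\Phi$ and an object $H$, usually $\exists^2$, as oracles, and consider an input object $X$. A subcomputation is specified by an index, a finite list of numbers and reals, and the arrangement of $\Phi,H,X$ among the arguments. We refer to such a specification as a \emph{call} $c$, and write $c(X)$ for its value. By inspection of S1-S9, there are four kinds of calls.
\begin{itemize}
\item[(C1)] The value $c(X)$ is independent of $X$ and there are no subcomputations.
\item[(C2)] One evaluates a call $c'$ and then possibly a second call, determined by $c$ and the number $c'(X)$. The last value obtained is $c(X)$.
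\item[(C3)] We have $c(X)=H(\lambda k.c_k(X))$ or $c(X)=X(\lambda k.c_k(X))$.
\item[(C4)] We have $c(X)=\Phi(\lambda x.c_x(X))$.
\end{itemize}
Here $c_k$ and $c_x$ arise from a fixed call by adding the argument $k\in\N$ or $x\in\B$. In (C4), termination requires that all $c_x(X)$ terminate and that the resulting object is in the domain of $\Phi$. The subcomputations of a terminating computation form a well-founded tree, which is countable if (C4) is not used.

\subsection{Some higher-order notions}\label{notions}
The three clusters are built around the following functionals.
\begin{defi}[Structure functionals]
Let $X\subseteq2^\N$.
\begin{itemize}
\item $\Omega_1(X)$ is defined if $X$ is a singleton, and is then the element of $X$.
\item $\Omega_C(X)$ is defined if $X$ is closed; it is $0$ if $X=\emptyset$ and $1$ otherwise.
\item $\Omega$ is the restriction of $\Omega_C$ to sets with at most one element.
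\end{itemize}
\end{defi}
Our $\Omega$ is called $\Omega_{\rm b}$ in \cite[\S3.4]{NSbasic}, where it is shown to be equivalent to the original $\Omega$. We have $\Omega_1\leq_0\Omega\leq_0\Omega_C$.

\begin{defi}~
\begin{itemize}
\item A functional $\Phi$ is \emph{countably based} if for every $F$ in its domain there is a countable $C\subset\B$ such that $\Phi(G)=\Phi(F)$ for all $G$ in the domain that agree with $F$ on $C$.
\item A class $\C$ of objects is \emph{countably closed} if it contains every object that agrees on each countable set with some member of $\C$.
\end{itemize}
\end{defi}
The first notion is from \cite[\S3.3]{NSbasic}. The functional $\Omega_1$ is countably based, as is every functional computable in an object.

\smallskip

A function $f:[0,1]\to\R$ is \emph{regulated} if all its one-sided limits exist. This includes the functions of \emph{bounded variation} ($BV$), whose total variation we denote by $V_0^1(f)$. We abbreviate `upper semi-continuous' to \emph{usco}. The following upper bounds are taken from the cluster theorems in \cite[\S4]{NSbasic} and \cite[\S2]{NSopen}.
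\begin{thm}[Normann and Sanders]\label{known}
Assume $\exists^2$ is given.
\begin{enumerate}
\item[(a)] The functional $\Omega$ enumerates finite sets, sets $A\subset[0,1]$ given with an injection to $\N$, and the discontinuities of regulated functions.
\item[(b)] The functional $\Omega_1$ enumerates sets $A\subset[0,1]$ given with a bijection to $\N$, and the discontinuities of $f\in BV$ given $V_0^1(f)$.
\item[(c)] The functional $\Omega_C$ computes the maxima of usco functions on closed intervals with rational endpoints.
\end{enumerate}
\end{thm}

\subsection{Some descriptive set theory}\label{dst}
We use the following standard facts and their relativisations; see \cite{Mos,Sac,Kec,LN}. We write $\KO^y$ for the hyperjump of $y$.
\begin{itemize}
\item[(D1)] (Kleene) The reals and objects computable in $\exists^2$ are the $\Delta^1_1$ ones. If the object $F_p$ is uniformly $\Delta^1_1$ in $p$, then `$\{e\}(\exists^2,F_p,k)=m$' is $\Pi^1_1$.
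\item[(D2)] (Gandy selection) For every $\Pi^1_1$-relation $R\subseteq\B\times\N$ there is a partial $\nu$, computable in $\exists^2$, such that $R(x,\nu(x))$ whenever $(\exists n)R(x,n)$.
\item[(D3)] The relation `$x\in\Delta^1_1(y)$' is $\Pi^1_1$, and $\Pi^1_1$ is closed under $(\exists x\in\Delta^1_1(y))$. All elements of a countable $\Sigma^1_1$-set are $\Delta^1_1$. A non-empty compact $\Delta^1_1$-set has a $\Delta^1_1$-element.
\item[(D4)] (Lusin--Novikov) If a $\Delta^1_1$-relation has countable sections $R_x$, then there is a $\Delta^1_1$-map $(k,x)\mapsto g_k(x)$ with $R_x\subseteq\{g_k(x):k\in\N\}$ for all $x$.
\item[(D5)] (Reflection) Consider a property of sets $P\subseteq\N$ given by a $\Pi^1_1$-formula in which $P$ occurs positively. If it holds for a $\Pi^1_1$-set, then it holds for some $\Delta^1_1$-subset of that set.
\item[(D6)] (Gandy's basis theorem) Every non-empty $\Sigma^1_1$-set of reals has an element $p$ such that $\KO^p$ is recursive in $\KO$.
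\end{itemize}

\subsection{Borel functionals}\label{borel}
Fix a universal $\Pi^1_1$-relation $U(d,y,x,n)$, with index $d\in\N$, from a parametrisation satisfying the $s$-$m$-$n$ and recursion theorems. The pair $(d,y)$ \emph{describes} the object $F$ if $U(d,y,x,n)\leftrightarrow F(x)=n$ for all $x$ and $n$.
\begin{defi}[Borel functionals]\label{defborel}
A functional $\Phi$ is $\Delta^1_1(z)$ if there is a $\Pi^1_1(z)$-relation $Q$ such that
\[
Q(d,y,n)\leftrightarrow\Phi(F)=n
\]
whenever $(d,y)$ describes an object $F$ in the domain of $\Phi$. It is \emph{Borel} if it is $\Delta^1_1(z)$ for some $z$.
\end{defi}
By the next lemma, this property is necessary for membership of any of the clusters. The lemma is a uniform version of the weakness results in \cite[\S3.4]{NSbasic} and \cite{NSopen}. A family $(G_p)_{p\in B}$ of objects is called Borel, or $\Delta^1_1(z)$, if $(p,x)\mapsto G_p(x)$ is.
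\begin{lemma}\label{closure}~
\begin{enumerate}
\item[(a)] The functionals $\Omega_1$, $\Omega$, and $\Omega_C$ are $\Delta^1_1$.
\item[(b)] If $\Phi$ is $\Delta^1_1(z)$ and $\Psi\leq_z\Phi$, then $\Psi$ is $\Delta^1_1(z)$.
\item[(c)] Let $B$ be a Borel subset of a Polish space and $(G_p)_{p\in B}$ a Borel family in the domain of a Borel functional $\Phi$. Then $p\mapsto\Phi(G_p)$ is Borel.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), let $Q$ be the relation for $\Phi$. We use the recursion theorem to define a $\Pi^1_1(z)$-relation $W(d,y,c,n)$, meant to say that $c(X)=n$ for the $X$ described by $(d,y)$. We suppress $d$ and $y$ in $W$. For (C1) and (C2) we copy the defining clause, with a number quantifier for the intermediate value. If $c$ applies $X$, then $W(c,n)$ is
\[
(\forall x)\big[(\exists k,m)(m\ne x(k)\wedge W(c_k,m))\vee U(d,y,x,n)\big],
\]
and similarly if $c$ applies $\exists^2$. If $c$ applies $\Phi$, put $y'=\langle z,d,y,c\rangle$. From an index for $W$ we compute $d'$ such that $U(d',y',x,m)\leftrightarrow W(c_x,m)$, and we let $W(c,n)$ be $Q(d',y',n)$. By induction on terminating computations, $W(c,n)$ holds exactly for $n=c(X)$. Applying $W$ to the call that computes $\Psi$ gives the required relation.

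\smallskip

For (a), by (b) it suffices to treat $\Omega_C$. Let $Q(d,y,0)$ be $(\forall x)U(d,y,x,0)$, let $Q(d,y,1)$ be $(\exists x\in\Delta^1_1(y))U(d,y,x,1)$, and use (D3).

\smallskip

For (c), we may assume $B\subseteq\B$. There are $d$ and $y$ such that $(d,\langle y,p\rangle)$ describes $G_p$ for all $p\in B$. The sets $\{p\in B:\Phi(G_p)=n\}$ are therefore coanalytic. As they partition $B$, they are Borel.
\end{proof}

\section{Grilliot's trick at type three}\label{sgril}
\subsection{Introduction}
Grilliot's trick obtains $\exists^2$ from a convergent sequence along which a given object is discontinuous. We replace the index set $\N$ by $2^\N$, and finite sets of exceptions by countable ones. Accordingly, \emph{almost all $t$} shall mean `all but countably many $t\in2^\N$'. We show that the resulting notion of discontinuity is sufficient (Section \ref{suff}) and necessary (Section \ref{nec}) for computing $\Omega$.

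\begin{defi}[Discontinuity]
A family $(G_t)$ of objects, defined for almost all $t$, \emph{converges} to $G_\infty$ if for each $x$ we have $G_t(x)=G_\infty(x)$ for almost all $t$. Let $\Phi$ be a functional with domain $\C$.
\begin{itemize}
\item $\Phi$ is \emph{$z$-discontinuous} if some $\Delta^1_1(z)$-family $(G_t)_{t\in2^\N}$ in $\C$ converges to an object $G_\infty\in\C$, while $\Phi(G_t)\neq\Phi(G_\infty)$ for all $t$.
\item $\Phi$ is \emph{$z$-oscillating} if there are a convergent $\Delta^1_1(z)$-family $(G_t)_{t\in2^\N}$ in $\C$ and numbers $a_0\ne a_1$ such that $\Phi(G_t)=a_{t(0)}$ for all $t$.
\end{itemize}
We omit $z$ to mean `for some $z$'.
\end{defi}
Almost all $G_t$ agree with $G_\infty$ on any given countable set. Hence a countably closed class contains the limits of its convergent families.

\subsection{From discontinuity to computations}\label{suff}
The following lemma needs no assumption on $\Phi$.
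\begin{lemma}\label{trick}~
\begin{enumerate}
\item[(a)] If $\Phi$ is $z$-discontinuous, then $\Omega\leq_z\Phi$.
\item[(b)] If $\Phi$ is $z$-oscillating, then $\Omega_1\leq_z\Phi$. If in addition its domain is countably closed, then $\Phi$ is $z$-discontinuous.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the $\Delta^1_1(z)$-family $(G_t)$ converge to $G_\infty$. By (D3), $G_\infty(x)=n$ holds if and only if $G_t(x)=n$ for some $t\notin\Delta^1_1(x,z)$. Thus $G_\infty$ has a $\Sigma^1_1(z)$-graph, and is therefore $\Delta^1_1(z)$. By (D4), there is a $\Delta^1_1(z)$-map $(k,x)\mapsto g_k(x)\in2^\N$ that lists, among others, all $t$ with $G_t(x)\neq G_\infty(x)$. For $X\subset2^\N$ with at most one element, define
\[
G_X(x):=\begin{cases}
G_t(x)&\text{if $t=g_k(x)\in X$ for some $k$},\\
G_\infty(x)&\text{otherwise}.
\end{cases}
\]
This object is uniformly computable in $X$, $\exists^2$, and $z$. Moreover, $G_\emptyset=G_\infty$ and $G_{\{t\}}=G_t$.

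\smallskip

For (a), $X$ is empty if and only if $\Phi(G_X)=\Phi(G_\infty)$. For (b), given $X=\{s\}$ and $k$, form the singleton $Y=\{\langle r(k)\rangle*r:r\in X\}$. Then $\Phi(G_Y)=a_{s(k)}$, which reveals $s(k)$. If the domain is countably closed, it contains $G_\infty$. Choose $i$ with $a_i\neq\Phi(G_\infty)$ and use the family $t\mapsto G_{\langle i\rangle*t}$.
\end{proof}

\subsection{From computations to discontinuity}\label{nec}
A computation of $\Omega$ may nest applications of $\Phi$ to transfinite depth. We show that one of these applications must already exhibit a discontinuity.
\begin{lemma}\label{extract}
Let $\Phi$ be any functional and $H$ any object.
\begin{enumerate}
\item[(a)] Suppose $\Phi$ and $H$ compute $\Omega_1$. Then there is a call $c$ of kind \textup{(C4)} such that $c(\{t\})$ terminates for almost all $t$, the family $G_t:=\lambda x.c_x(\{t\})$ converges, and no number equals $\Phi(G_t)$ for almost all $t$.
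\item[(b)] Suppose $\Phi$ and $H$ compute $\Omega$. Then there is a call $c$ of kind \textup{(C4)} such that $c(\emptyset)$ and almost all $c(\{t\})$ terminate, $G_t:=\lambda x.c_x(\{t\})$ converges to $G_\infty:=\lambda x.c_x(\emptyset)$, and $\Phi(G_t)\neq\Phi(G_\infty)$ for uncountably many $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we only consider calls $c$ such that $c(\{t\})$ terminates for almost all $t$. Such a call is \emph{settled} if $c(\{t\})$ has the same value for almost all $t$. The call computing the first bit of $\Omega_1$ is unsettled. Assuming that (a) fails, we claim:
\begin{quote}
for each unsettled $c$ there is an unsettled $c^*$ such that $c^*(\{t\})$ is an immediate subcomputation of $c(\{t\})$ for almost all $t$.
\end{quote}
Calls of kind (C1) are settled. In case (C2), take $c^*=c'$ if the latter is unsettled. Otherwise there is a second call, which is the same for almost all $t$, and this call is unsettled.

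In case (C3), suppose all $c_k$ are settled. Then $\lambda k.c_k(\{t\})$ is a fixed real $y$ for almost all $t$. If $c$ applies $H$, its value is $H(y)$ for these $t$. If it applies $\{t\}$, its value is $0$ for these $t$, unless $t=y$. So $c$ would be settled, and hence some $c_k$ is unsettled.

In case (C4), if all $c_x$ are settled, then $c$ is as required in (a). So some $c_x$ is unsettled, which proves the claim.

\smallskip

Iterating the claim gives an infinite sequence of calls, with countably many exceptional $t$ in total. For any other $t$, the computation of $\Omega_1(\{t\})(0)$ has an infinite branch, a contradiction.

\smallskip

For (b), we also require that $c(\emptyset)$ terminates, and say that $c$ is settled if $c(\{t\})=c(\emptyset)$ for almost all $t$. The call computing $\Omega$ is unsettled, and the same argument applies. Note that in case (C2), if $c'$ is settled, then the second call for almost all $\{t\}$ is the one made for $\emptyset$.
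\end{proof}

The first part of the next corollary, and the second part for total $\Phi$, are proved differently in \cite[\S3.3]{NSbasic}.
\begin{cor}\label{cb}
Let $\Phi$ be countably based and let $H$ be an object. Then $\Phi$ and $H$ do not compute $\Omega$. If the domain of $\Phi$ is countably closed, they do not compute $\Omega_1$. In particular, no object computes $\Omega_1$.
\end{cor}
\begin{proof}
If a family in the domain of $\Phi$ converges to a member $G_\infty$ of this domain, then $\Phi(G_t)=\Phi(G_\infty)$ for almost all $t$. Now apply Lemma \ref{extract}.
\end{proof}

We can now prove the main result of this section.
\begin{thm}[Discontinuity theorem]\label{grilliot}
Let $\Phi$ be a Borel functional. Then $\Omega\leq\Phi$ if and only if $\Phi$ is discontinuous, and $\Omega_1\leq\Phi$ if and only if $\Phi$ is oscillating.
\end{thm}
\begin{proof}
Lemma \ref{trick} gives one direction. For the other, take the family from Lemma \ref{extract}, defined on a co-countable set $T$. The functional $(X,x)\mapsto c_x(X)$ is Borel by Lemma \ref{closure}(b). By Lemma \ref{closure}(c), both $(G_t)_{t\in T}$ and $t\mapsto\Phi(G_t)$ are Borel.

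In the case of $\Omega$, the Borel set $\{t\in T:\Phi(G_t)\ne\Phi(G_\infty)\}$ is uncountable, so it contains a copy of $2^\N$. In the case of $\Omega_1$, two different values of $\Phi(G_t)$ are each taken on an uncountable Borel set, hence on a copy of $2^\N$. Restricting the family to these copies and re-indexing finishes the proof.
\end{proof}

\section{A trichotomy for functions of countable support}\label{stri}
\subsection{Introduction}
In this section, we show that for inputs of countable support, oscillation is the \emph{only} obstacle to computability in $\exists^2$. We proceed as follows.
\begin{itemize}
\item We study the inputs that $\exists^2$ cannot tell apart (Section \ref{indist}).
\item We arrange such inputs into a perfect sunflower (Section \ref{ssun}).
\item We derive the trichotomy and a multi-valued version (Sections \ref{sstri}--\ref{smulti}).
\end{itemize}
All results relativise to any real $z$, with $\KO^z$ in place of $\KO$.

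\smallskip

The \emph{support} of an object $h$ is $\{x:h(x)\neq0\}$. We read a real $p$ as a sequence of pairs $(x_i^p,k_i^p)\in\B\times\N$. Put $h_p(x):=k_i^p$ for the least $i$ with $x=x_i^p$, and $h_p(x):=0$ if there is no such $i$. We say that $p$ is a \emph{code} for $h_p$.
\begin{defi}[Thin classes]
A class $\C$ of objects with countable support is \emph{thin} if the set $D:=\{p:h_p\in\C\}$ is $\Sigma^1_1$.
\end{defi}
We fix a thin class $\C$ for the rest of this section. A functional $\Phi$ with domain $\C$ is $\Delta^1_1$ if and only if some $\Pi^1_1$-relation $R$ satisfies
\begin{equation}\label{codes}
R(p,n)\leftrightarrow\Phi(h_p)=n\qquad\text{for all $p\in D$ and $n\in\N$}.
\end{equation}
Indeed, a code yields a description. Conversely, a described member of $\C$ has a code that is $\Delta^1_1$ in the description by (D4), so we can let $Q(d,y,n)$ be
\[
(\exists p\in\Delta^1_1(y))\big[R(p,n)\wedge(\forall x)U(d,y,x,h_p(x))\big].
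\]

\subsection{Indistinguishable inputs}\label{indist}
A \emph{probe} is an index $e$ such that $\{e\}(\exists^2,h_p,k)$ terminates for all $p\in D$ and $k\in\N$. We then write $e[p]$ for the real $\lambda k.\{e\}(\exists^2,h_p,k)$. For $p,q\in D$ and $A\subseteq D$, define
\begin{align*}
p\sim q\ &:\leftrightarrow\ e[p]=e[q]\text{ for all probes }e,\\
M(p)&:=\{e[p]:e\text{ is a probe}\},\\
[A]&:=\{p\in D:(\exists q\in A)(p\sim q)\}.
\end{align*}
We call $[A]$ the \emph{saturation} of $A$. By (D1), the set of probes is $\Pi^1_1$. For probes $e$ and $p\in D$, both `$e[p](k)=m$' and its negation are expressed by $\Pi^1_1$-formulas. Hence the equivalence relation $\sim$ and the relation `$p\in D\wedge x\notin M(p)$' are $\Sigma^1_1$, and so is the saturation of a $\Sigma^1_1$-set.

\smallskip

Evaluating the input at the result of a probe gives another probe. Thus $p\sim q$ implies that $M(p)=M(q)$ and that $h_p$ and $h_q$ agree on this set. The \emph{root} of the equivalence class of $p$ is the object equal to $h_p$ on $M(p)$ and to $0$ elsewhere.

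\begin{lemma}\label{sep}
Let the sets $A_{k,n}\subseteq D$ be uniformly $\Sigma^1_1$, with $\bigcap_n[A_{k,n}]=\emptyset$ for each $k$. Then there is a probe $e$ such that $p\notin A_{k,e[p](k)}$ for all $p\in D$ and $k\in\N$.
\end{lemma}
\begin{proof}
By assumption, the following holds when $P$ is the set of all probes:
\[
(\forall k)(\forall p\in D)(\exists n)(\forall q\in A_{k,n})(\exists e\in P)\big(e[p]\neq e[q]\big).
\]
We read the inequality as the $\Pi^1_1$-statement that the two computations terminate with different values at some argument. By (D5), the formula holds for some $\Delta^1_1$-set $P$ of probes. As $\exists^2$ decides $P$, there is a single probe $\theta$ such that $\theta[p]$ is the join of the $e[p]$ for $e\in P$.

The relation $S(y,k,n)$ defined by $(\forall q\in A_{k,n})(\theta[q]\ne y)$ is $\Pi^1_1$. For all $p\in D$ and $k$, there is $n$ with $S(\theta[p],k,n)$, and any such $n$ satisfies $p\notin A_{k,n}$. By (D2), $\exists^2$ finds such $n$ from $\theta[p]$ and $k$. This defines $e$.
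\end{proof}

\begin{cor}\label{inv}
Let $B\subseteq D$ be $\Sigma^1_1$ and $i\in\N$. Suppose that $x_i^p=x_i^q$ whenever $p,q\in B$ and $p\sim q$. Then $x_i^p\in M(p)$ for all $p\in B$.
\end{cor}
\begin{proof}
The lemma applies to $A_{k,n}:=\{q\in B:x_i^q(k)\neq n\}$, and the resulting probe satisfies $e[p]=x_i^p$ for $p\in B$.
\end{proof}

\subsection{A sunflower theorem}\label{ssun}
If Lemma \ref{sep} does not apply, we obtain perfectly many inputs whose supports are disjoint outside a common root.
\begin{thm}[Sunflower theorem]\label{sun}
Let the sets $A_n\subseteq D$ be uniformly $\Sigma^1_1$, with $\bigcap_n[A_n]\neq\emptyset$. There is a map $(n,t)\mapsto p_{n,t}\in A_n$ on $\N\times2^\N$, recursive in $\KO$, with the following properties.
\begin{enumerate}
\item[(a)] All $p_{n,t}$ lie in one equivalence class, say with root $h_\infty$.
\item[(b)] For each $x$, there is at most one pair $(n,t)$ with $h_{p_{n,t}}(x)\neq h_\infty(x)$.
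\end{enumerate}
\end{thm}
\begin{proof}
The \emph{nodes of level $s$} are the pairs $u=(n,\sigma)$ with $n\leq s$ and $\sigma\in2^s$. At each moment of the construction we are at some level, and each node $u=(n,\sigma)$ of this level carries a non-empty $\Sigma^1_1$-set $B_u\subseteq A_n$. We maintain that
\begin{equation}\label{sat}\textstyle
\text{all $B_u$ have the same saturation $K$, and $K\subseteq\bigcap_m[A_m]$.}
\end{equation}
To \emph{shrink} $B_u$ to a non-empty $\Sigma^1_1$-set $B\subseteq B_u$ is to replace $B_u$ by $B$ and every other $B_v$ by $B_v\cap[B]$. This preserves \eqref{sat}, with $[B]$ as the new $K$.

\smallskip

The only node of level $0$ starts with $A_0\cap\bigcap_m[A_m]$. When we enter level $s+1$, the nodes $(n,\sigma0)$ and $(n,\sigma1)$ inherit the set of their predecessor $(n,\sigma)$, and each node $(s+1,\sigma)$ receives $A_{s+1}\cap K$. At each level $s$ we perform four steps.
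\begin{enumerate}
\item For each probe $e\leq s$ and each $k\leq s$, shrink one $B_u$ so that $e[p](k)$ is constant on it. This value is then constant on $K$.

\item For each node $u$ and each $i\leq s$, consider $\{p\in B_u:x_i^p\notin M(p)\}$. If this $\Sigma^1_1$-set is non-empty, shrink $B_u$ to it and declare $(u,i)$ to be \emph{free}.

\item For each free $(u,i)$, each node $v\neq u$, and each $j\leq s$, we arrange that
\begin{equation}\label{apart}
x_i^p\neq x_j^q\qquad\text{for all $p\in B_u$ and $q\in B_v$.}
\end{equation}
By Corollary \ref{inv}, there are equivalent $p,p'\in B_u$ with $x_i^p\neq x_i^{p'}$. By \eqref{sat}, some $q\in B_v$ is equivalent to both. Exchanging $p$ and $p'$ if necessary, there is $k$ such that $m:=x_i^p(k)$ differs from $m':=x_j^q(k)$. Shrink $B_u$ to $\{r\in B_u:x_i^r(k)=m\}$. As $q$ remains in $B_v$, we can then shrink $B_v$ to $\{r\in B_v:x_j^r(k)=m'\}$.

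\item For each node $u$ in turn, attach to $u$ a recursive tree on $\N\times\N$ whose projection is the present $B_u$. Choose $p\in B_u$. For each tree attached to $u$ or to one of its predecessors, choose a \emph{witness} $w$, meaning that $(p,w)$ is a branch. If a string was recorded for this tree at the immediate predecessor of $u$, we take $w$ to extend it. Record at $u$ the initial segments of length $s$ of $p$ and of the witnesses. Finally, shrink $B_u$ to the set of its elements that extend the first string and have witnesses extending the others. This last action makes the choices at the next level possible.
\end{enumerate}
Each action decides a $\Sigma^1_1$- or $\Pi^1_1$-statement about numbers, or searches for finite data satisfying a $\Sigma^1_1$-statement. The construction is therefore recursive in $\KO$.

\smallskip

Let $p_{n,t}$ be the union of the strings recorded for $p$ at the nodes $(n,t\res s)$, $s\geq n$. For each tree attached to one of these nodes, the recorded strings build a witness for $p_{n,t}$. Hence $p_{n,t}$ belongs to the set carried by $(n,t\res s)$ after step (3), for every $s\geq n$. In particular $p_{n,t}\in A_n$, and step (1) yields (a).

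\smallskip

For (b), let $M$ be the common value of the $M(p_{n,t})$. On $M$, all $h_{p_{n,t}}$ agree with $h_\infty$. Suppose that $x\notin M$ is in the supports belonging to two different pairs $(n,t)$ and $(n',t')$. Then $x=x_i^{p_{n,t}}=x_j^{p_{n',t'}}$ for some $i$ and $j$. Take $s\geq i,j,n,n'$ such that $u=(n,t\res s)$ and $v=(n',t'\res s)$ differ. As $x\notin M$, the pair $(u,i)$ was declared free. This contradicts \eqref{apart}.
\end{proof}

We can also prescribe the root, as follows.
\begin{cor}\label{root}
Let $p\in D$ be recursive in $y$ and let $A\subseteq D$ be $\Sigma^1_1(y)$. Suppose that for some $q\in A$, the objects $h_q$ and $h_p$ agree on all $\Delta^1_1(y)$-reals. Then some $\Delta^1_1(\KO^y)$-family in $\{h_q:q\in A\}$, indexed by $2^\N$, converges to $h_p$.
\end{cor}
\begin{proof}
The set $A'$ of all such $q$ is $\Sigma^1_1(y)$ by (D3). Apply Theorem \ref{sun} relative to $y$, with $A_n=A'$ for all $n$. On input $h_p$, a probe relative to $y$ only evaluates its input at $\Delta^1_1(y)$-reals. It therefore runs in the same way on $h_q$ for $q\in A'$, so $A'$ lies in the equivalence class of $p$. Each $x_i^p$ is recursive in $y$, hence in $M(p)$. Thus the root of this class is $h_p$.
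\end{proof}

\subsection{The trichotomy}\label{sstri}
We now combine the above results.
\begin{thm}[Trichotomy theorem]\label{tri}
For a $\Delta^1_1$-functional $\Phi$ with thin domain $\C$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\Phi$ is computable in $\exists^2$.
\item[(ii)] $\Phi$ is countably based and $\Omega_1\leq_{\KO}\Phi$.
\item[(iii)] $\Omega\leq_{\KO}\Phi$.
\end{enumerate}
If $\C$ is countably closed, then case \textup{(ii)} does not occur.
\end{thm}
\begin{proof}
Corollary \ref{cb} shows that the cases exclude each other, and yields the final sentence.

\smallskip

Firstly, suppose (i) fails. The sets $A_n:=\{p\in D:\Phi(h_p)\neq n\}$ are uniformly $\Sigma^1_1$ by \eqref{codes}. If $\bigcap_n[A_n]$ were empty, Lemma \ref{sep} would give a probe computing $\Phi$. So some equivalence class meets every $A_n$, and $\Phi$ takes two values $a_0\neq a_1$ on it. Apply Theorem \ref{sun} to the $\Sigma^1_1$-sets $A'_n:=\{p\in D:\Phi(h_p)=a_{\min(n,1)}\}$. The family given by $G_{\langle i\rangle*t}:=h_{p_{i,t}}$ for $i=0,1$ shows that $\Phi$ is $\KO$-oscillating. By Lemma \ref{trick}, $\Omega_1\leq_{\KO}\Phi$.

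\smallskip

Secondly, suppose $\Phi$ is not countably based. Consider the set of $p\in D$ for which there is $q\in D$ such that $\Phi(h_q)\neq\Phi(h_p)$, although $h_q$ and $h_p$ agree on the countable set $\Delta^1_1(p)$. This set is non-empty, and it is $\Sigma^1_1$ by (D3) and \eqref{codes}. By (D6), it has an element $p$ with $\KO^p$ recursive in $\KO$. Corollary \ref{root}, for $y=p$ and $A=A_{\Phi(h_p)}$, shows that $\Phi$ is $\KO$-discontinuous. By Lemma \ref{trick}, (iii) holds.
\end{proof}

\subsection{Multi-valued operations}\label{smulti}
Many operations, like Jordan decomposition, have several correct outputs. A \emph{problem} $P$ on $\C$ assigns to each $h\in\C$ a non-empty set $P(h)$ of reals, its \emph{solutions}; the problem is \emph{numerical} if the solutions are numbers instead. We say that $P$ is $\Pi^1_1$ if the relation `$p\in D\wedge y\notin P(h_p)$' is $\Sigma^1_1$. A \emph{realiser} is any map, Borel or not, that selects a solution for each $h\in\C$. Finally, $y\in P(h)$ is \emph{stable} if there is a countable set $C$ such that $y\in P(g)$ for all $g\in\C$ that agree with $h$ on $C$.

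\begin{thm}\label{multi}
Let $P$ be a $\Pi^1_1$-problem on a thin and countably closed class $\C$.
\begin{enumerate}
\item[(a)] If some $h\in\C$ has no stable solution, then $\Omega\leq\Phi$ for every realiser $\Phi$.
\item[(b)] Otherwise, there is a realiser that does not compute $\Omega_1$, even together with an arbitrary object.
\item[(c)] If $P$ is numerical, then either some realiser is computable in $\exists^2$, or $\Omega\leq_{\KO}\Phi$ for every realiser $\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), let $h=h_p$ and $y:=\Phi(h)$. As $y$ is not stable, Corollary \ref{root} applies to $\{q\in D:y\notin P(h_q)\}$, with parameter $\langle p,y\rangle$. We obtain a Borel family $(G_t)$ in $\C$ that converges to $h$ and satisfies $\Phi(G_t)\neq y$ for all $t$. The functional deciding `$\Phi(G)=y$' is thus discontinuous, and Lemma \ref{trick} applies.

\smallskip

For (b), choose a countable set $C(g)$ for every object $g$, as follows. If $g\in\C$, it witnesses the stability of a chosen solution $y(g)$. If $g\notin\C$, no member of $\C$ agrees with $g$ on $C(g)$; here we use that $\C$ is countably closed. Given $h\in\C$, define by transfinite recursion $S_\alpha:=\bigcup_{\beta<\alpha}C(g_\beta)$, and let $g_\alpha$ be $h$ on $S_\alpha$ and $0$ elsewhere. Stop at the first $\alpha$ such that $h$ agrees with $g_\alpha$ on $C(g_\alpha)$.

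At each earlier stage $\beta$, the set $S_{\beta+1}\setminus S_\beta$ meets the support of $h$. Hence we stop at a countable $\alpha$. Then $g_\alpha\in\C$, and $\Phi(h):=y(g_\alpha)$ is a solution for $h$. The whole process depends only on the values of $h$ on the countable set $S_{\alpha+1}$. So $\Phi$ is countably based and Corollary \ref{cb} applies.

\smallskip

For (c), put $A_n:=\{p\in D:n\notin P(h_p)\}$. If $\bigcap_n[A_n]=\emptyset$, Lemma \ref{sep} provides a realiser computable in $\exists^2$. Otherwise, apply Theorem \ref{sun}. The root $h_\infty$ is a limit of members of $\C$, so it belongs to $\C$. Given a realiser $\Phi$, let $n:=\Phi(h_\infty)$. Then $\Phi(h_{p_{n,t}})\neq n$ for all $t$, so $\Phi$ is $\KO$-discontinuous.
\end{proof}

\section{Three cluster dichotomies}\label{sclus}
\subsection{Introduction}
We now return to analysis and treat the following topics.
\begin{itemize}
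\item Regulated and $BV$-functions, for the $\Omega$- and $\Omega_1$-clusters (Section \ref{sbv}).
\item Usco functions and closed sets, for the $\Omega_C$-cluster (Section \ref{susco}).
\item K\"onig realisers, which fall between the first two clusters (Section \ref{skonig}).
\end{itemize}

\subsection{Functionals related to bounded variation}\label{sbv}
The classes studied in \cite{NSbasic} fit the following pattern.
\begin{defi}
An \emph{$\Omega$-domain} is a thin and countably closed class for which $\Omega$ and $\exists^2$ uniformly compute a code of each member. An \emph{$\Omega_1$-domain} is a thin class for which $\Omega_1$ and $\exists^2$ do so.
\end{defi}
Both notions are preserved by adding numbers and reals as further arguments. We identify a set $A$ equipped with $Y:A\to\N$ with the object that is $Y+1$ on $A$ and $0$ elsewhere. We replace a regulated function $f$ by an object $\hat f$ of countable support. It records the digits of $f(x)$, each increased by $1$, when $x$ is rational or $f(x)\neq f(x+)$, and it is $0$ elsewhere.

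Since $f(x+)$ is a limit of values at rationals, $\exists^2$ translates between $f$ and $\hat f$. Moreover, each value on one side is determined by a fixed countable set of values on the other. Hence the translation does not affect the relations $\leq_z$, nor the properties of being $\Delta^1_1(z)$, countably based, or countably closed.

\begin{lemma}\label{domains}~
\begin{enumerate}
\item[(a)] The following are $\Omega$-domains: the finite sets, the sets with an injection to $\N$, the regulated functions, the $BV$-functions, and the $BV$-functions with a given upper bound on the variation.
\item[(b)] The following are $\Omega_1$-domains: the singletons, the sets with a bijection to $\N$, and the pairs $(f,V_0^1(f))$ for $f\in BV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Theorem \ref{known} provides the codes. Failure to belong to a class in (a) is always witnessed by countably many values, so these classes are countably closed.

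All sets of codes are arithmetical. This is clear for the classes of sets. A function on a countable set $C$ with $\Q\cap[0,1]\subseteq C\subset[0,1]$ extends by right limits to a regulated function exactly if the following holds: for each $\varepsilon>0$, there is a bound on the length of increasing sequences in $C$ whose consecutive values differ by more than $\varepsilon$. The variation of the extension is then a supremum over partitions from $C$.
\end{proof}

We arrive at our first two main results.
\begin{thm}[First dichotomy theorem]\label{first}
Let the domain of $\Phi$ be an $\Omega$-domain.
\begin{enumerate}
\item[(a)] If $\Phi$ is $\Delta^1_1$, then either $\Phi$ is computable in $\exists^2$, or $\Omega\leq_{\KO}\Phi\leq_0\Omega$.
\item[(b)] The following are equivalent:
\begin{itemize}
\item $\Phi\equiv\Omega$,
\item $\Phi$ is Borel and not countably based,
\item $\Phi$ is Borel and not computable in any object.
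\end{itemize}
\end{enumerate}
\end{thm}
\begin{proof}
For (a), $\Omega$ computes a code $p$ of the input, and (D2) applied to \eqref{codes} gives $\Phi(h_p)$. Thus $\Phi\leq_0\Omega$, and Theorem \ref{tri} does the rest. For (b), the first item implies the second by Lemma \ref{closure} and Corollary \ref{cb}, and the second clearly implies the third. The third implies the first by the relativisation of (a).
\end{proof}

\begin{thm}[Second dichotomy theorem]\label{second}
Let the domain of $\Phi$ be an $\Omega_1$-domain.
\begin{enumerate}
\item[(a)] If $\Phi$ is $\Delta^1_1$, then either $\Phi$ is computable in $\exists^2$, or $\Omega_1\leq_{\KO}\Phi\leq_0\Omega_1$.
\item[(b)] We have $\Phi\equiv\Omega_1$ if and only if $\Phi$ is Borel and not computable in any object.
\end{enumerate}
\end{thm}
\begin{proof}
We obtain $\Phi\leq_0\Omega_1$ as before, and cases (ii) and (iii) of Theorem \ref{tri} both give $\Omega_1\leq_{\KO}\Phi$. Part (b) follows from the relativisation of (a), Lemma \ref{closure}, and Corollary \ref{cb}.
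\end{proof}

The supremum, the variation, and the arc length of a $BV$-function are arithmetical in a code, and none of them is determined by countably many values of the zero function. By Theorem \ref{first}, this is all there is to check. In these examples the characteristic functions of singletons witness discontinuity, so that Lemma \ref{trick} needs no parameter.

Theorem \ref{multi} sorts the multi-valued operations in the same way. The zero function has no stable Jordan decomposition and no stable bound on its variation. By contrast, a point of continuity $x$ of a regulated function is always stable, as witnessed by $\Q\cup\{x\}$. Hence one can select points of continuity without computing $\Omega_1$.

\smallskip

Recall that the functional $\Su^2_k$ decides $\Sigma^1_k$-formulas, and that $\Omega$ is `explosive': $\Omega+\Su^2_1$ computes $\Su^2_2$ (see \cite[\S3.4]{NSbasic}). Since $\Su^2_1$ computes $\KO$, such explosions are the rule.
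\begin{cor}
Let $\Phi$ be a $\Delta^1_1$-functional on an $\Omega$-domain. If $\Phi$ is not computable in $\exists^2$, then $\Phi+\Su^2_1$ and $\Omega+\Su^2_1$ compute each other, and both compute $\Su^2_2$.
\end{cor}

\begin{rem}[The hypotheses are needed]\label{sharp}
First of all, a \emph{Cantor realiser} maps a set $A\subset[0,1]$ with an injection to $\N$ to a point outside $A$. Every solution is stable, so by Theorem \ref{multi} some Cantor realiser does not compute $\Omega_1$. Yet no Cantor realiser is computable in an object (\cite[\S3.4]{NSbetwixt}). Thus the dichotomy in Theorem \ref{first} fails for arbitrary functionals.

\smallskip

Secondly, let $S\subset[0,1]$ be a non-empty $\Delta^1_1$-set without $\Delta^1_1$-elements, and let $\Phi$ decide whether a finite set meets $S$. Then $\Phi$ is $\Delta^1_1$, and $\Phi\equiv\Omega$ because $S$ is uncountable. Suppose that $\Omega\leq_0\Phi$. On a $\Delta^1_1$-input, an outermost application of $\Phi$ is to a finite $\Delta^1_1$-set by Lemma \ref{closure}(b), and returns $0$ by (D3). Replacing these applications by $0$, we get an algorithm in $\exists^2$ alone that computes $\Omega$ on $\Delta^1_1$-inputs. The reals at which it evaluates $\emptyset$ can be listed using $\exists^2$, so they miss some $\Delta^1_1$-element $t$ of $2^\N$. The algorithm then confuses $\{t\}$ with $\emptyset$. Thus the parameter in Theorem \ref{first} cannot be omitted.
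\end{rem}

\subsection{Functionals related to semi-continuity}\label{susco}
Section \ref{stri} does not apply to closed sets. We show instead that the ability to detect one point can be amplified to the ability to detect any non-empty closed set. The closed subsets of $2^\N$ carry the Vietoris topology, and $E\res\ell$ denotes the set of initial segments of length $\ell$ of elements of $E$.
\begin{lemma}\label{amp}
Let $\Psi$ be a Borel map from the closed subsets of $2^\N$ to $\N$ such that $\Psi(\{t\})\neq\Psi(\emptyset)$ for all $t$. Then $\Omega_C\leq\Psi$.
\end{lemma}
\begin{proof}
The sets $N(E):=\{K:K\res\ell=E\}$, for non-empty $E\subseteq2^\ell$, form a basis of the space of non-empty closed sets. By the Baire property, there are $v\in\N$, $E\subseteq2^{\ell_0}$ with $|E|\geq2$, and dense open sets $W_n$ such that $\Psi$ equals $v$ on $N(E)\cap\bigcap_nW_n$. If $v\neq\Psi(\emptyset)$, let $B_0$ be empty. Otherwise, let $B_0$ consist of one element of $E$. Put $A_{\langle\rangle}:=E\setminus B_0$.

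\smallskip

We construct $\ell_0<\ell_1<\dots$ and, for each $n$, pairwise disjoint subsets $B_n$ and $A_\sigma$ ($\sigma\in2^n$) of $2^{\ell_n}$, with $|B_n|=|B_0|$ and $A_\sigma\neq\emptyset$, such that:
\begin{enumerate}
\item $B_{n+1}\res\ell_n=B_n$, and $(B_{n+1}\cup A_{\sigma i})\res\ell_n=B_n\cup A_\sigma$ for $\sigma\in2^n$ and $i=0,1$;
\item $N(B_{n+1}\cup\bigcup_{\tau\in S}A_\tau)\subseteq W_n$ for every non-empty $S\subseteq2^{n+1}$.
\end{enumerate}
Given stage $n$, obtain provisional sets $A_{\sigma i}$ by appending $i$ to the strings in $A_\sigma$, and a provisional $B$ by appending $0$ to the string in $B_n$, if there is one. This gives (1).

Now treat the sets $S$ one at a time. Let $\ell$ be the current length and $F:=B\cup\bigcup_{\tau\in S}A_\tau$. By density there are $\ell'\geq\ell$ and $F'\subseteq2^{\ell'}$ with $F'\res\ell=F$ and $N(F')\subseteq W_n$. For $\tau\in S$, replace $A_\tau$ by its extensions in $F'$. For $\tau\notin S$, pad the strings of $A_\tau$ with zeros. If $B\neq\emptyset$, replace its string by one of its extensions in $F'$, and add its other extensions in $F'$ to $A_\tau$ for one $\tau\in S$. This secures (2) for $S$. The new $B$ and each new $B\cup A_\tau$ restrict exactly to the old ones, so (1) and the earlier instances of (2) are preserved. The final $B$ is $B_{n+1}$.

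\smallskip

For closed $X\subseteq2^\N$, define
\[\textstyle
E_n(X):=B_n\cup\bigcup_{\sigma\in X\res n}A_\sigma\quad\text{and}\quad K(X):=\{x\in2^\N:(\forall n)(x\res\ell_n\in E_n(X))\}.
\]
If $X\neq\emptyset$, then (1) gives $K(X)\res\ell_n=E_n(X)$ for all $n$, so $\Psi(K(X))=v$ by (2). The set $K(\emptyset)$ is empty if $v\neq\Psi(\emptyset)$, and a singleton otherwise. In both cases $\Psi(K(\emptyset))\neq v$.

\smallskip

It remains to compute $K(X)$ from $X$. We have $K(\emptyset)\subseteq K(X)\subseteq K(2^\N)$, so consider $x\in K(2^\N)\setminus K(\emptyset)$. Let $m$ be least with $x\res\ell_m\notin B_m$. For each $n\geq m$ there is a unique $\sigma_n\in2^n$ with $x\res\ell_n\in A_{\sigma_n}$. By (1), these strings are the initial segments of some $s(x)\in2^\N$. As $X$ is closed, $x\in K(X)$ if and only if $s(x)\in X$. All of this is computable in $\exists^2$ and a real coding the construction.
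\end{proof}

In the next theorem, $\Phi$ may take numbers and reals as further arguments.
\begin{thm}[Third dichotomy theorem]\label{third}
Let the domain of $\Phi$ be the class of usco functions $[0,1]\to\R$, or the class of closed subsets of $[0,1]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi\equiv\Omega_C$,
\item[(ii)] $\Phi$ is Borel and $\Omega_1\leq\Phi$,
\item[(iii)] $\Phi$ is Borel and discontinuous.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{closure} yields (i) $\to$ (ii). A failure of semi-continuity is witnessed by a point and a sequence, so the domain is countably closed. Hence Theorem \ref{grilliot} and Lemma \ref{trick}(b) yield (ii) $\to$ (iii).

\smallskip

Assume (iii). For usco $f$ we have
\begin{equation}\label{env}\textstyle
f(x)=\inf_I\max_If,
\end{equation}
where $I$ ranges over the closed rational intervals that are neighbourhoods of $x$ in $[0,1]$. By Theorem \ref{known}(c), $\Omega_C$ therefore computes a description of $f$. Applying (D2) to the relation in Definition \ref{defborel}, we obtain $\Phi\leq\Omega_C$.

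\smallskip

For the converse, let $(f_t)$ and its limit $f_\infty$ witness discontinuity. Any further arguments equal those of the limit for almost all $t$, and we keep them fixed. Choose a countable $C\subset[0,1]$ such that the graph of $f_\infty$ over $C$ is dense in the whole graph. For almost all $t$ we have $f_t=f_\infty$ on $C$, and then $f_t\geq f_\infty$ everywhere, as $f_t$ is usco.

The sets $\{t:\max_If_t>r\}$ are analytic, so the maps $t\mapsto\max_If_t$ are Baire measurable. For rational $I$, these countably many maps are continuous on a common comeagre set. Restricting to a copy of $2^\N$, we may thus assume that they are continuous and that the previous paragraph applies to all $t$. By \eqref{env}, $(t,x)\mapsto f_t(x)$ is then usco on $2^\N\times[0,1]$.

\smallskip

Put $f_\emptyset:=f_\infty$, and $f_X(x):=\max_{t\in X}f_t(x)$ for non-empty closed $X\subseteq2^\N$. By compactness $f_X$ is usco, and it is a characteristic function if the $f_t$ are. By (D4), there are Borel maps $g_k$ into $2^\N$ such that the $g_k(x)$ include all $t$ with $f_t(x)\neq f_\infty(x)$. Then
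\[
f_X(x)=\sup\big(\{f_\infty(x)\}\cup\{f_{g_k(x)}(x):k\in\N\wedge g_k(x)\in X\}\big).
\]
So $(f_X)$ is a Borel family, and $f_X$ is computable from $X$, $\exists^2$, and a fixed real. Hence $\Psi(X):=\Phi(f_X)$ is a Borel map by Lemma \ref{closure}(c), and $\Psi\leq\Phi$. Since $\Psi(\{t\})=\Phi(f_t)\neq\Psi(\emptyset)$, Lemma \ref{amp} gives $\Omega_C\leq\Phi$.
\end{proof}

\begin{rem}[Lebesgue measure]
In contrast to Theorem \ref{first}, a Borel functional on the closed sets may fail (ii) without being trivial. Lebesgue measure is not countably based, since every countable set is avoided by a closed set of positive measure. However, if a Borel family $(C_t)$ converges to $C_\infty$, then by Fubini's theorem $C_t\triangle C_\infty$ is null for uncountably many $t$. So Lebesgue measure on closed sets is not discontinuous, and it does not compute $\Omega_1$ from any real. That it does not compute $\Omega$ is shown in \cite{NSopen}.
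\end{rem}

\subsection{On the strength of K\"onig realisers}\label{skonig}
An \emph{instance} of K\"onig's lemma consists of non-empty finite sets $E_n\subset\R$ and a relation $R$ such that each $x\in E_{n+1}$ has some $y\in E_n$ with $yRx$. A \emph{path} is a sequence with $x_n\in E_n$ and $x_nRx_{n+1}$ for all $n$; we regard it as a real. A \emph{K\"onig realiser} selects a path for each instance.

Every K\"onig realiser computes $\Omega_1$. Also, $\Omega$ and $\exists^2$ compute the \emph{leftmost} path, i.e.\ the lexicographically least one, by first enumerating the $E_n$. Normann and Sanders expect both reductions to be strict (\cite[\S4.4]{NSbasic}), which we now prove. The choice of $I$ below is the idea behind Friedman's Borel diagonalisation theorem (\cite{Fri}).

\begin{thm}\label{konig}~
\begin{enumerate}
\item[(a)] Every Borel K\"onig realiser $\kappa$ satisfies $\Omega\leq\kappa$. No K\"onig realiser satisfies $\kappa\leq\Omega_1$.
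\item[(b)] There is a K\"onig realiser $\kappa$ such that $\kappa$ and $\exists^2$ do not compute $\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), view $2^\N$ as a subset of $\R$. Let $G_{s,t}$ be the instance in which all $E_n$ are $\{s,t\}$ and $R$ always holds. Let $Z$ be the Borel set of pairs $(s,t)$ such that $s\neq t$ and $\kappa(G_{s,t})$ begins with $t$. Together with its mirror image, $Z$ covers the complement of the diagonal. By Fubini's theorem some section $Z_s$ is uncountable, so it contains a copy of $2^\N$. For $t$ in this copy, the $G_{s,t}$ converge to $G_{s,s}$, whose path begins with $s$. Hence the functional deciding whether $\kappa(G)$ begins with $s$ is discontinuous, and $\Omega\leq\kappa$.

If $\kappa\leq\Omega_1$, then $\kappa$ is Borel by Lemma \ref{closure}. So $\Omega\leq\Omega_1$, contradicting Corollary \ref{cb}.

\smallskip

For (b), let $I$ be the set of reals of a countable transitive model $N$ of a sufficiently large finite fragment of $\ZFC$. Then:
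\begin{equation}\label{fried}
\text{if $y$ is $\Delta^1_1(w)$ for every enumeration $w$ of $I$, then $y\in I$.}
\end{equation}
Indeed, let $w$ and $w'$ be enumerations of $I$ that are mutually generic over $N$ for the collapse of $I$. By $\Sigma^1_1$-absoluteness, $y$ belongs to $N[w]\cap N[w']=N$.

\smallskip

If there is a leftmost element among the paths of $G$ that belong to $I$, let $\kappa(G)$ be this path. Otherwise, let $\kappa(G)$ be the leftmost path of $G$. For every enumeration $w$ of $I$ we have $\kappa\leq_w\Omega$, so $\kappa$ is $\Delta^1_1(w)$. The members of $I$ are recursive in $w$, and the leftmost-path functional is $\Delta^1_1$. Lemma \ref{closure}(b) and \eqref{fried} therefore imply the following.
\begin{itemize}
\item A real computable from $\kappa$, $\exists^2$, and members of $I$ belongs to $I$.
\item If an instance is computable from these data, its leftmost path is in $I$.
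\end{itemize}
Fix $t\in2^\N\setminus I$, and consider calls $c$ with oracles $\kappa$ and $\exists^2$ whose real arguments are in $I$. We prove that $c(\emptyset)=c(\{t\})$ whenever both terminate, by induction on the first computation. Cases (C1) and (C2) are immediate.

In case (C3), the argument is the same real for both inputs, by the induction hypothesis. This real belongs to $I$, so it differs from $t$, and the two values agree.

In case (C4), the instances $G$ and $G'$ obtained from $\emptyset$ and $\{t\}$ agree on $I$, by the induction hypothesis. Whether $y$ is a path depends only on values at reals recursive in $y$. So $G$ and $G'$ have the same paths in $I$. The leftmost path of $G$ is one of these, and hence $\kappa$ selects it for both instances.

Thus no call without real arguments computes $\Omega$.
\end{proof}

We finish with two questions that our results leave open. First of all, what is the structure of the Borel functionals on closed sets that do not compute $\Omega_1$? Secondly, does Theorem \ref{third} have an analogue for the cluster of ambivalent sets, i.e.\ sets that are both $\mathbf{F}_\sigma$ and $\mathbf{G}_\delta$, recently introduced in \cite{NSamb}?

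\end{document}
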